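\documentclass[aps,twocolumn,prl]{revtex4}
\usepackage{times}
\usepackage{amsmath,amsfonts,bm,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cZ}{{\cal Z}}

\begin{document}

\title{Irreversible Monte Carlo without Critical Slowdown for General Mean-Field Ising Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reversible single-flip Monte Carlo slows down at a phase transition. Turitsyn, Chertkov and Vucelja found that breaking Detailed Balance (DB) cures the slowdown of the total spin in the Curie-Weiss model, where symmetry makes the problem one-dimensional. We remove the need for symmetry. For an Ising model with arbitrary couplings and fields, we attach momenta to the soft eigenvectors of the coupling matrix and prove that all observables relax in $O(1+K/\lambda)$ sweeps. Here $1/\lambda$ is the relaxation time of Glauber dynamics, and $K$ is an explicit parameter which equals the inverse effective coordination number up to the mean-field critical point. For $N$ spins with coordination number at least of order $\sqrt N$, the slowdown at that point disappears. For every critical zero-field model with couplings $O(1/N)$ the algorithm relaxes in the optimal $\Theta(N)$ flips, while every reversible single-flip algorithm needs $\Omega(N^{3/2})$.
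\end{abstract}

\maketitle

Ever since the Metropolis algorithm \cite{MRRTT53}, Markov Chain Monte Carlo has borrowed its dynamics from equilibrium physics, and with the dynamics it has inherited critical slowdown. A way out was proposed by Turitsyn, Chertkov and Vucelja (TCV) \cite{TCV}, following the idea of lifting \cite{DHN,CLP}. They ran two replicas of a spin system, one raising the total spin and the other lowering it. In the critical Curie-Weiss model this cuts the correlation time of the total spin from $N^{3/2}$ steps to $N^{3/4}$. That model, however, is a random walk on a line in disguise. Does irreversibility still remove the slowdown when the couplings are unequal, of either sign, and when every observable must relax? In this Letter we prove that it does. The idea can be seen in a bathtub. Ripples die out quickly by themselves, and only the few long sloshing modes carry water from one end to the other. To mix the bath it is enough to drive these modes. Accordingly, we give inertia to the soft modes of a spin system and leave the stiff ones to ordinary diffusion.

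Two obstacles stand in the way. First, a general model has many slow directions, and the total spin need not be one of them. Second, no small set of collective variables evolves autonomously. The remaining degrees of freedom act on the soft modes as noise, which can turn ballistic motion back into diffusion. Most of our work goes into bounding this noise uniformly in the number of spins and of soft modes.

Consider spins $s_1,\dots,s_N=\pm1$ with distribution
\begin{equation*}
\pi(s)\propto\exp\left(\tfrac12\, s\cdot Js+h\cdot s\right),
\end{equation*}
where $J\ne0$ is symmetric with zero diagonal. Let $\beta$ be the largest eigenvalue of $J$, so that $\beta=1$ is the mean-field critical point at zero field. Put $x_+=\max(x,0)$ and
\begin{equation}
r=\max_i\sum_jJ_{ij}^2,\qquad K=r+(\beta-1)_+ .
\end{equation}
The effective coordination number is $1/r$. For a uniform ferromagnet on a regular graph of degree $D$, one has $r=\beta^2/D$.

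Given the other spins, $s_i$ has mean $m_i=\tanh(h_i+(Js)_i)$ and variance $\nu_i=1-m_i^2$. Set $\xi_i=s_i-m_i$ and $w_i=1-s_im_i$. Let $s^i$ be $s$ with spin $i$ flipped, and let $\partial_ig=(g|_{s_i=1}-g|_{s_i=-1})/2$. The operator $D_i=\xi_i\partial_i$ subtracts the conditional mean over $s_i$, so it is an orthogonal projection in $L^2(\pi)$. Glauber dynamics has generator $L=-\sum_iD_i$. It flips spin $i$ at rate $w_i/2$, and its unit of time is one sweep. We denote its spectral gap by $\lambda\le1$.

The signed gradients $B_i=s_iD_i=w_i\partial_i$ obey
\begin{equation}\label{alg}
B_i^*B_i=D_i,\qquad B_i+B_i^*=\xi_i .
\end{equation}
For the second identity, write $g=\bar g+s_i\partial_ig$ with $\bar g$ independent of $s_i$, and note that $B_i^*g=D_i(s_ig)=\xi_i\bar g$. For a function $g(s)$ and a vector field $Z=(Z_i(s))$ we write $Bg=(B_ig)$, $B^*Z=\sum_iB_i^*Z_i$, $\|Z\|^2=\sum_i\|Z_i\|^2$ and $\|BZ\|^2=\sum_{i,j}\|B_iZ_j\|^2$. Thus $B^*B=-L$. Expectations, inner products and norms of functions refer to the stationary distribution. The letters $c,C$ denote positive constants, universal unless stated otherwise.

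We now describe the algorithm. Let the columns of the $N\times k$ matrix $U$ be orthonormal eigenvectors spanning the eigenspaces of $J$ with eigenvalues above $1/2$. The projection $G=UU^T$ on these soft modes satisfies $G\preceq4J^2$. Hence $G_{ii}\le4r$ and $k\le4Nr$. Replicas are labeled by a momentum $p\in\mathbb R^k$, which assigns velocities $v=Up/\sqrt r$ to the spins. The dynamics has three rules.

(A) Spin $i$ flips at rate $w_i\left[\frac12+(-s_iv_i)_+\right]$.

(B) Between flips, $dp/dt=-U^T\xi/\sqrt r$.

(C) At rate $\gamma\ge1$, the momentum is redrawn from the standard Gaussian distribution.

Rule (A) obeys the skew DB condition of TCV between the replicas $p$ and $-p$. Rule (B) compensates for the compressibility of the resulting flux. The process belongs to the general family of discrete Hamiltonian dynamics of Barboni, Grazzi and Zanella \cite{BGZ}. What matters below is the choice of directions and speed, and the reversible term $\frac12$ in rule (A).

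Let $\Pi$ denote the Gaussian average over $p$. Since $f(s^i,p)-f(s,p)=-2s_i\partial_if$, the generator is
\begin{gather*}
\cL=\cA-\cD-\gamma(1-\Pi),\qquad \cD=\sum_i(1+|v_i|)D_i,\\
\cA=\sum_iv_iB_i-r^{-1/2}(U^T\xi)\cdot\nabla_p .
\end{gather*}
Let $\mu$ be the product of $\pi$ and the standard Gaussian. By (\ref{alg}) and Gaussian integration by parts, $\cA$ is antisymmetric in $L^2(\mu)$, while $\cD$ is symmetric and nonnegative. Both annihilate constants.

There is no difficulty with domains. The momentum moves at bounded speed and the rates are Lipschitz in $p$, so the evolution under (A) and (B) preserves compactly supported Lipschitz functions. It therefore leaves $\mu$ invariant, and these functions, together with the constants, form a core. Rule (C) is a bounded perturbation that also preserves $\mu$. We compute on this core and extend inequalities to the domain of $\cL$ by closure. With $f_0=\Pi f$ and $f_1=f-f_0$, the dissipation is
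\begin{equation}\label{diss}
\cI(f)=-\langle f,\cL f\rangle=\langle f,\cD f\rangle+\gamma\|f_1\|^2 .
\end{equation}

Because $\E v_i^2=G_{ii}/r\le4$, the stationary flux through any single-flip transition is between one and three times the Glauber flux. A unit of time contains at most $3N/2$ flips on average, and we still call it a sweep. We define the relaxation time $\tau$ as the smallest number such that $\|e^{t\cL}f\|\le2e^{-t/\tau}\|f\|$ for all $t\ge0$ and all $f$ of zero mean. For a reversible process this is the inverse spectral gap.

\medskip\noindent{\bf Theorem 1.} {\it For every $J$ and $h$, and for $\gamma=1$,
\begin{equation}\label{main}
\tau\le\min\left\{1/\lambda,\ C\left(1+K/\lambda\right)\right\}.
\end{equation}
The same bound holds for all $1\le\gamma\le(\lambda+K)/r$.}
\medskip

Thus the algorithm needs no tuning and is never slower than Glauber dynamics. It either gains a factor of order $1/K$ or relaxes in a bounded number of sweeps. The proof rests on two lemmas. The first is a Bochner inequality, which shows that the gradient of a slow function points along the soft modes and varies slowly.

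\medskip\noindent{\bf Lemma 1.} {\it Let $r\le10^{-4}$. For a function $g(s)$ put $y_i=\nu_i\partial_ig$,
\begin{equation*}
X=\sum_i\E\, m_i^2\nu_i(\partial_ig)^2,\quad
H=\sum_{i\ne j}\E\,\nu_i\nu_j(\partial_i\partial_jg)^2 .
\end{equation*}
Then
\begin{equation}\label{boch}
\|Lg\|^2\ge\E\left[y\cdot(1-J-23r)y\right]+X+H/2 .
\end{equation}
Moreover, $Z=Bg$ satisfies}
\begin{multline}\label{reg}
X+H+\|(1-G)Z\|^2+\|BZ\|^2\\
\le C\left(\|Lg\|^2+K\|Z\|^2\right).
\end{multline}

\noindent{\it Proof.} Expand $\|Lg\|^2=\sum_{i,j}\langle D_ig,D_jg\rangle$. The diagonal terms sum to $\|Bg\|^2=\E|y|^2+X$. For $i\ne j$, condition on all other spins, and write $\E'$ for the conditional mean. Let $\rho(a,b)$ be the conditional law of $(s_i,s_j)$, and let $q(a,b)=\rho_1(a)\rho_2(b)$ be the product of its marginals. Then $\rho=q+ab\Delta$, where
\begin{align*}
\Delta&=\rho(+,+)\rho(-,-)-\rho(+,-)\rho(-,+)\\
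&=(e^{4J_{ij}}-1)\,\rho(+,-)\rho(-,+).
\end{align*}
Let $R$ be the product of the four values of $\rho$, and let $Q=q(a,b)q(-a,-b)$, which does not depend on $a,b$. We have
\begin{equation*}
w_i=\frac{2\rho(-a,b)}{\rho_2(b)},\qquad
\nu_i=\frac{4\rho(a,b)\rho(-a,b)}{\rho_2(b)^2},
\end{equation*}
and similarly for $j$. The weight $\omega=\rho w_iw_j$ therefore satisfies $\omega\,(Q+ab\Delta q)=4R$ and $q\omega=q^2\nu_i\nu_j/(4\rho)$. Substitute $\omega=(4R-ab\Delta q\omega)/Q$ in
\begin{equation*}
\E'[D_igD_jg]=\sum_{a,b}ab\,\omega\,\partial_ig\,\partial_jg .
\end{equation*}
Since $\sum_{a,b}ab\,\partial_ig\,\partial_jg=4(\partial_i\partial_jg)^2$, we obtain the exact identity
\begin{equation}\label{two}
\E'[D_igD_jg]=\frac{16R}{Q}(\partial_i\partial_jg)^2-\E'[\theta\, y_iy_j],
\end{equation}
where $\theta=(\Delta/4Q)(q/\rho)^2$.

Put $\eta=|J_{ij}|\le1/100$. As $\rho$ is a product measure tilted by $e^{J_{ij}ab}$, we have $|\ln(\rho/q)|\le4\eta$. Hence $\theta$ is within a factor $e^{20\eta}$ of $J_{ij}$, which gives $|\theta-J_{ij}|\le23J_{ij}^2$. Both $16R/Q$ and $\nu_i\nu_j$ are within a factor $e^{16\eta}$ of $16Q$, so $16R/Q\ge\nu_i\nu_j/2$. Summing (\ref{two}) and using $\sum_{i,j}J_{ij}^2|y_iy_j|\le r|y|^2$ proves (\ref{boch}).

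Next, $1+(\beta-1)_+-J\succeq(1-G)/2$. Thus (\ref{boch}) bounds $X$, $H$ and $\|(1-G)y\|^2$ by the right side of (\ref{reg}). Since $Z_i-y_i=-m_i\xi_i\partial_ig$, we have $\|Z-y\|^2=X$, and the bound on $\|(1-G)Z\|$ follows. Also $B_iZ_i=-m_iZ_i$, so $\sum_i\|B_iZ_i\|^2=X$. For $i\ne j$, flipping $s_i$ changes $w_j$ by a factor of at most $e^{4\eta}$. The product rule then gives
\begin{equation*}
|B_iZ_j|\le Cw_iw_j|\partial_i\partial_jg|+C|J_{ij}||Z_j| .
\end{equation*}
Finally $\E'[w_i^2w_j^2]\le16Qe^{20\eta}\le2\nu_i\nu_j$. Squaring and summing yields $\|BZ\|^2\le X+CH+Cr\|Z\|^2$. \hfill$\square$
\medskip

Applying (\ref{boch}) to an eigenfunction of $L$ gives, for $r\le10^{-4}$, the high-temperature bound
\begin{equation}\label{high}
\lambda\ge1-\beta-23r .
\end{equation}
The second lemma divides the work between transport, which handles the soft part of a vector field, and diffusion, which handles the stiff part.

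\medskip\noindent{\bf Lemma 2.} {\it For a vector field $Z(s)$ let $\psi_Z=\sqrt r\,(Up)\cdot Z$. For all $f$ in the domain of $\cL$,}
\begin{multline}\label{transport}
\left|\langle B^*Z,f\rangle-\langle\psi_Z,\cL f\rangle\right|^2\le C\,\cI(f)\big[\|(1-G)Z\|^2\\
+(r+\gamma^{-1})\|BZ\|^2+\gamma r\|Z\|^2\big].
\end{multline}

\noindent{\it Proof.} Direct calculation with (\ref{alg}) gives
\begin{gather*}
\cA\psi_Z=\chi-B^*GZ,\\
\chi=\sum_{i,j}\left[(Up)_i(Up)_j-G_{ij}\right]B_iZ_j .
\end{gather*}
Here $\Pi\chi=0$, and Wick's formula gives $\|\chi\|^2\le2\|BZ\|^2$. By antisymmetry of $\cA$, the difference in (\ref{transport}) equals
\begin{equation*}
\langle(1-G)Z,Bf\rangle+\langle\chi,f_1\rangle+\langle\psi_Z,\cD f\rangle+\gamma\langle\psi_Z,f_1\rangle .
\end{equation*}
We have $\|Bf\|^2\le\langle f,\cD f\rangle$ and $\|\psi_Z\|^2\le r\|Z\|^2$. For any linear function $\zeta$ of $p$, $\E[|v_i|\zeta^2]\le(\E v_i^2\,\E\zeta^4)^{1/2}\le2\sqrt3\,\E\zeta^2$. Therefore $\langle\psi_Z,\cD\psi_Z\rangle\le5r\|BZ\|^2$. Now apply the Cauchy-Schwarz inequality to each of the four terms and use (\ref{diss}). \hfill$\square$
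\medskip

\noindent{\it Proof of Theorem 1.} Let $f$ have zero mean. From (\ref{diss}), $\cI(f)\ge\|Bf_0\|^2+\|f_1\|^2\ge\lambda\|f\|^2$, so $\tau\le1/\lambda$. This settles the case $r>10^{-4}$.

Otherwise put $\Theta=1+K/\lambda$. Define the linear operator $\cM f=\psi_Z$, where $Z=B(-L)^{-1}f_0$. Then $B^*Z=f_0$ and $\|Z\|^2\le\|f_0\|^2/\lambda$, so $\|\cM\|^2\le r/\lambda\le\Theta$. By (\ref{reg}) and $\gamma r/\lambda\le\Theta$, the bracket in (\ref{transport}) is at most $C\Theta\|f_0\|^2$. Hence
\begin{equation}\label{first}
\langle\cM f,\cL f\rangle\ge\tfrac12\|f_0\|^2-C\Theta\,\cI(f).
\end{equation}
We also need to bound $\langle\cM\cL f,f\rangle=\langle\cL f,z\rangle$, where
\begin{equation*}
z=\cM^*f=\sqrt r\,(-L)^{-1}B^*U\,\Pi(pf)
\end{equation*}
depends only on $s$. The operator $B(-L)^{-1}B^*$ is an orthogonal projection and $\|\Pi(pf)\|\le\|f_1\|$, so $\|Bz\|\le\sqrt r\|f_1\|$. It follows that $\|\cA z\|\le\|f_1\|$ and $\langle z,\cD z\rangle\le3r\|f_1\|^2$. Since $\Pi\cA z=0$,
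\begin{equation}\label{second}
|\langle\cL f,z\rangle|=|\langle f_1,\cA z\rangle+\langle f,\cD z\rangle|\le2\,\cI(f).
\end{equation}
Consider $\Phi(f)=\frac12\|f\|^2-\varepsilon\langle\cM f,f\rangle$ with $\varepsilon=c/\Theta$. For small $c$ it lies between $\frac14\|f\|^2$ and $\frac34\|f\|^2$. Along the evolution, (\ref{first}) and (\ref{second}) give
\begin{equation*}
\frac{d\Phi}{dt}\le-\frac12\cI(f)-\frac\varepsilon2\|f_0\|^2\le-\frac\varepsilon2\|f\|^2\le-\frac{2\varepsilon}3\Phi .
\end{equation*}
Therefore $\|e^{t\cL}f\|\le\sqrt3\,e^{-\varepsilon t/3}\|f\|$. \hfill$\square$
\medskip

By (\ref{main}) and (\ref{high}), $\tau=O(1)$ whenever $r\le10^{-4}$ and $\beta\le1-24r$. To reach the critical point we need a bound on $\lambda$ that survives there. It comes from the term $X$ in (\ref{boch}), which plays the role of the quartic term of Landau theory.

\medskip\noindent{\bf Theorem 2.} {\it If $K\le10^{-4}$, then $\lambda\ge cN^{-1/2}e^{-CK^2N}$ for every $h$. Consequently, if $r=O(N^{-1/2})$ and $\beta\le1+O(N^{-1/2})$, the irreversible algorithm relaxes in $O(1)$ sweeps as $N\to\infty$.}
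\medskip

Nothing is assumed about the signs of the couplings or the negative eigenvalues of $J$, and the number of soft modes may grow as $\sqrt N$. For example, the theorem covers the ferromagnet on every regular graph of degree at least $\sqrt N$.

\medskip\noindent{\it Proof.} We split off the soft part of the interaction and represent it by a continuous field. Let $W=(J-\frac12)_+$ in the spectral sense. Then $0\preceq W\preceq1$ and $W\preceq J^2/2$, so $W_{ii}\le r/2$. The matrix $J_0=J-W+\mathrm{diag}(W_{ii})$ has zero diagonal. Its rows have squared norm at most $r$, because $(J-W)^2\preceq J^2$. The matrix $\Gamma_0=1-J_0-23r$ satisfies
\begin{equation}\label{gam}
\Gamma_0\succeq\tfrac14,\qquad\Gamma_0\succeq W-24K .
\end{equation}
By (\ref{high}), the model with couplings $J_0$ has Glauber gap at least $1/4$ in any field.

We first bound the covariance of this model in terms of its magnetization $M=\E s=\E m$. Let $f=a\cdot(s-M)$. Apply (\ref{boch}) to $g=(-L)^{-1}f$, and put $\bar y=\E y$. We get
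\begin{align*}
\|f\|^2&\ge\bar y\cdot\Gamma_0\bar y+\sum_i\E\left[\tfrac14(y_i-\bar y_i)^2+m_i^2y_i^2\right]\\
&\ge\bar y\cdot\Gamma\bar y,\qquad\Gamma=\Gamma_0+\mathrm{diag}(M_i^2/8).
\end{align*}
The last step uses $m_i^2\bar y_i^2\le2m_i^2y_i^2+2(y_i-\bar y_i)^2$ and $\E m_i^2\ge M_i^2$. On the other hand, $\|f\|^2=\langle Bf,Bg\rangle=a\cdot\bar y$. Hence $\|f\|^2\le2a\cdot\bar y-\bar y\cdot\Gamma\bar y\le a\cdot\Gamma^{-1}a$, that is, $\Cov(s)\preceq\Gamma^{-1}\preceq4$.

The map from the field to $M$ is a diffeomorphism onto $(-1,1)^N$ with Jacobian $\Cov(s)$. Suppose that fields $h_1,h_2$ produce magnetizations with difference $d$. Integrate $\Cov(s)^{-1}\succeq\Gamma$ along the segment between these magnetizations. The mean of $M_i^2$ on the segment is at least $d_i^2/12$, and $\sum_id_i^4\ge|d|^4/N$. Thus
\begin{equation}\label{mono}
(h_1-h_2)\cdot d\ge d\cdot\Gamma_0d+\frac{|d|^4}{96N}.
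\end{equation}

The Hubbard-Stratonovich transformation writes $\pi=\int\pi_xe^{-V(x)}dx$. Here $x\in\mathbb R^N$, the model $\pi_x$ has couplings $J_0$ and field $h+W^{1/2}x$, and $\nabla V=x-W^{1/2}M(x)$. Put $\delta=x-x'$, $d=M(x)-M(x')$ and $z=W^{1/2}d$, so that $|z|\le|d|$. The left side of (\ref{mono}) is now $\delta\cdot z$. The two bounds in (\ref{gam}) give, respectively, $|d|\le4|\delta|$ and
\begin{equation*}
\delta\cdot(\delta-z)\ge|\delta-z|^2+\frac{|d|^4}{96N}-24K|d|^2 .
\end{equation*}
At least one of $|\delta-z|$ and $|d|$ is no smaller than $|\delta|/2$. Therefore $\delta\cdot(\nabla V(x)-\nabla V(x'))\ge\kappa(|\delta|)|\delta|^2$, where
\begin{equation*}
\kappa=\kappa_0-384K,\qquad\kappa_0(\ell)=\min\left\{\frac14,\frac{\ell^2}{1536N}\right\}.
\end{equation*}

We turn this into a Poincar\'e inequality by the coupling method of Chen and Wang \cite{CW}. Couple by reflection two diffusions with generator $\nabla^2-\nabla V\cdot\nabla$. Until they meet, their distance $\ell_t$ has drift at most $-\ell_t\kappa(\ell_t)$ and quadratic variation $8\,dt$. Define $F$ by $F(0)=0$ and
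\begin{equation*}
F'(\ell)=\frac14\int_\ell^\infty u\exp\left(-\frac14\int_\ell^ub\,\kappa(b)\,db\right)du .
\end{equation*}
Then $F'>0$ and $4F''-\ell\kappa F'=-\ell$. It\^o's formula gives $\E\int_0^\infty\ell_t\,dt\le\Lambda\ell_0$, with $\Lambda=\sup F'$. The inverse generator thus multiplies Lipschitz constants by at most $\Lambda$. By iteration and the spectral theorem, the gap of the diffusion is at least $1/\Lambda$.

To estimate $\Lambda$, note that $\kappa(b)\ge\kappa_0(b)/2$ unless $b^2\le CKN$. The exceptional range costs a factor of at most $e^{CK^2N}$. Substituting $\zeta=u^2-\ell^2$ and using that $\kappa_0$ is nondecreasing, we find
\begin{equation*}
\Lambda\le e^{CK^2N}\!\int_0^\infty\!e^{-c\min(\zeta,\zeta^2/N)}d\zeta\le C\sqrt N e^{CK^2N}.
\end{equation*}

It remains to return to the spins. For any $g(s)$, the gradient in $x$ of $\E_{\pi_x}g$ is $W^{1/2}\Cov_{\pi_x}(s,g)$, whose squared length is at most $4\Var_{\pi_x}g$. Hence
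\begin{align*}
\Var_\pi g&\le(1+4\Lambda)\,\E\,\Var_{\pi_x}g\\
&\le4(1+4\Lambda)\sum_i\E\,\Var\left(g\,|\,x,(s_j)_{j\ne i}\right).
\end{align*}
Dropping $x$ from the conditioning can only increase the last sum, and turns it into $\|Bg\|^2$. This proves the bound on $\lambda$. If $K=O(N^{-1/2})$, then $K/\lambda=O(1)$ and Theorem 1 applies. \hfill$\square$
\medskip

We next test these bounds on dense critical models, where they can be matched from below. Fix $\alpha\ge1$, let $N$ be large, and assume
\begin{equation}\label{dense}
h=0,\qquad r\le\alpha/N,\qquad|\beta-1|\le\alpha/\sqrt N .
\end{equation}
This class contains the spin cluster of TCV. It also contains, at $\beta=1$, multi-species clusters, Hopfield models with a bounded number of patterns, and ferromagnets on arbitrary dense graphs. The order parameter is $S=n\cdot s$, where $n$ is a unit vector with $Jn=\beta n$. Constants may now depend on $\alpha$. We convert times to numbers of flips using the stationary flip rate.

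\medskip\noindent{\bf Theorem 3.} {\it Assume (\ref{dense}).

(i) The irreversible algorithm relaxes in $O(N)$ flips. Any single-flip Markov process with stationary spin distribution $\pi$, with or without auxiliary variables, needs $\Omega(N)$ flips. Any reversible one needs $\Omega(N^{3/2})$.

(ii) With $\gamma=N^{1/4}$, statement (i) still holds, and the integrated correlation time $\int_0^\infty\E[S(0)S(t)]\,dt/\E S^2$ is $O(N^{3/4})$ flips.

(iii) Fix $\epsilon>0$. Starting from independent spins and annealing, the algorithm produces a sample within total variation distance $\epsilon$ of $\pi$. With probability at least $1-\epsilon$ it uses $O(N\ln N\ln\ln N)$ flips.}

\medskip\noindent{\it Proof.} (i) Theorem 2 gives the upper bound and $\lambda\ge c/\sqrt N$. In particular, $\gamma=N^{1/4}$ is allowed in Theorem 1. In a time containing $N/8$ flips on average, some spin flips with probability at most $1/8$, and so keeps autocorrelation at least $3/4$. This is the $\Omega(N)$ bound.

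For the reversible bound, note that $\|J\|^2\le Nr\le\alpha$ and $n_i^2\le r/\beta^2$. By spin-flip symmetry and the Poincar\'e inequality, $\E m_i^2\le\E(Js)_i^2\le r/\lambda\le C/\sqrt N$. Apply (\ref{two}) to $g=S$. The second derivatives vanish and $y_i=(1-m_i^2)n_i$, so
\begin{align*}
\|LS\|^2&\le1-\E[y\cdot Jy]+23r\\
&\le1-\beta+3\|J\|\sum_in_i^2\,\E m_i^2+23r\le\frac{C}{\sqrt N}.
\end{align*}
Since $\frac12\le\|BS\|^2\le\|S\|\,\|LS\|$, we get $\|S\|^2\ge c\sqrt N$. A flip changes $S$ by at most $2\sqrt r/\beta$. For a reversible process with one flip per unit time, the Dirichlet form of $S$ is thus at most $C/N$. Its gap is at most $CN^{-3/2}$.

(ii) Let $g=(-L)^{-1}S$, and this time take $Z_i=\partial_ig$. Then $B^*Z=\sum_i\xi_iZ_i=S$. We estimate the bracket in (\ref{transport}).

A Poincar\'e inequality implies exponential concentration \cite{AS}. Here it gives $\pi(|(Js)_i|>u)\le C\exp(-cu\sqrt{\lambda/r})$. So $\max_im_i^2\le N^{-1/4}$ outside a set of probability $CN\exp(-cN^{1/8})$. Also $\min_s\pi(s)\ge e^{-CN}$, which implies $|e^{tL}S|\le\sqrt N\min(1,e^{CN-\lambda t})$. Integrating over $t$ gives $|g|\le CN^2$. The exceptional set therefore contributes $o(1)$ to each norm below. Off that set $\nu_i\ge1/2$, and (\ref{reg}) yields
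\begin{gather*}
\|Z\|^2\le C\sqrt N\|S\|^2,\qquad\|m^2Z\|^2\le CN^{-1/4}\|S\|^2,\\
\|BZ\|^2\le\sum_{i,j}\|\partial_iZ_j\|^2\le C\|S\|^2,
\end{gather*}
where $m^2Z$ has components $m_i^2Z_i$.

For the stiff part we need more than (\ref{reg}). Applying $\partial_i$ to $\sum_j\xi_jZ_j=S$ gives
\begin{equation*}
(1-L)Z_i-\sum_{j\ne i}(\partial_im_j)\,Z_j(s^i)=n_i .
\end{equation*}
Insert $Z_j(s^i)=Z_j-2s_i\partial_iZ_j$ and $\partial_im_j=J_{ij}\nu_j+O(J_{ij}^2)$. The result is
\begin{gather*}
(1-L-J)Z=n-J(m^2Z)+{\cal R},\\
|{\cal R}_i|\le C\sum_j\left(J_{ij}^2|Z_j|+|J_{ij}||\partial_iZ_j|\right).
\end{gather*}
Hence $\|{\cal R}\|^2\le Cr^2\|Z\|^2+Cr\sum_{i,j}\|\partial_iZ_j\|^2\le C\|S\|^2/N$. On vector fields, $1-L-J$ is self-adjoint, commutes with $G$, and is at least $1/2$ on the range of $1-G$. As $Gn=n$, we conclude that $\|(1-G)Z\|^2\le CN^{-1/4}\|S\|^2$.

For $\gamma=N^{1/4}$ the whole bracket in (\ref{transport}) is thus at most $CN^{-1/4}\|S\|^2$. Take $f=(-\cL)^{-1}S$. Then $\langle\psi_Z,\cL f\rangle=0$, because $\psi_Z$ is odd in $p$, and $\cI(f)=\langle S,f\rangle$. Lemma 2 gives
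\begin{equation*}
\int_0^\infty\E[S(0)S(t)]\,dt=\langle S,f\rangle\le CN^{-1/4}\|S\|^2 .
\end{equation*}
Multiplying by the $O(N)$ flips per sweep proves (ii).

(iii) Let $\pi^b$ be the model with couplings $bJ$, and let $\cZ(b)$ be its partition function. By (\ref{high}) and Theorem 2, its gap obeys $\lambda_b\ge c(1-b+N^{-1/2})$ for $-c\le b\le1$. Two applications of the Poincar\'e inequality give
\begin{equation*}
(\ln\cZ)''=\Var\left(\tfrac12s\cdot Js\right)\le\lambda_b^{-1}\sum_i\E(Js)_i^2\le\alpha/\lambda_b^2 .
\end{equation*}
Go from $b=0$ to $b=1$ in $O(\ln N)$ stages, with $b'=\min\{1,b+c(1-b+N^{-1/2})\}$ and $c$ small. The density of $\pi^b$ with respect to $\pi^{b'}$ has squared $L^2(\pi^{b'})$ norm $\cZ(2b-b')\cZ(b')/\cZ(b)^2\le C$.

At each stage draw a fresh momentum and run the algorithm for $\pi^{b'}$ for $C\ln(\epsilon^{-1}\ln N)$ sweeps. Call a stage ideal if it starts exactly from $\pi^b$. By Theorem 2, the total variation errors of the ideal stages sum to at most $\epsilon/2$. So the actual run can be coupled to agree with all of them with probability $1-\epsilon/2$. During an ideal stage the density keeps bounded $L^2$ norm, and the total flip rate has $L^2$ norm $O(N)$. The mean number of flips per sweep is therefore $O(N)$. Markov's inequality finishes the proof. \hfill$\square$
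\medskip

The algorithm can be simulated exactly, since between events every rate is a piecewise linear function of time. Once $U$ is known, each event takes $O(N(k+1))$ arithmetic operations. In the class (\ref{dense}) we have $k\le4\alpha$, so a flip costs the same order as a Glauber update with a general dense matrix. There the gain of $\sqrt N$ in flips is also a gain in arithmetic. For sparser couplings a flip can cost more than a Glauber update, and our bounds count flips only. We also do not claim a new dynamic exponent for short-range lattices. There $K$ does not tend to zero with $N$, and Theorem 1 gives only a constant factor.

We turn to the relation with earlier work. The exponent $3/4$ of TCV, obtained in \cite{TCV} from a scaling argument and simulations, was derived rigorously by Bierkens and Roberts \cite{BR} through a scaling limit of the Curie-Weiss magnetization. A similar scheme was studied numerically in \cite{FW}. The analyses of \cite{TCV,BR} concern one collective variable and rely on permutation symmetry. Theorem 3 obtains the same exponent for all models in (\ref{dense}) and adds the optimal bound for every other observable. The family of dynamics in \cite{BGZ} includes, on the hypercube, a single momentum for the total spin or one momentum per spin. That paper proves invariance and exponential convergence, and exhibits ballistic motion through scaling limits. Quantitative acceleration is known for persistent walks on tori \cite{EL,Dub} and for Langevin and Hamiltonian dynamics in convex potentials \cite{CLW,LW}. To our knowledge, no earlier result shows that an irreversible single-flip dynamics removes critical slowdown for general mean-field couplings. The square-root limit on lifting \cite{CLP} is respected: it refers to time counted in single steps, and $N$ exceeds the square root of $N^{3/2}$.

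Several of our tools have precedents. Driving soft modes faster than stiff ones is the idea of Fourier acceleration \cite{Bat}. The functional $\Phi$ follows the modified $L^2$ method of \cite{DMS}, which was made sharp for Langevin dynamics in \cite{FLL}. Discrete Bochner inequalities go back to \cite{BCDP}, and two-spin estimates were recently used to derive gap criteria of the type (\ref{high}) \cite{Wang,BLO}. Here we keep the terms $X$ and $H$ and the stiff part of the gradient, and use each of them. Splitting an Ising measure by a Gaussian field follows \cite{BB}, and the cooling schedule is of the kind used in \cite{SVV}.

It is also instructive to compare with other samplers. Glauber dynamics needs $\Theta(N^{3/2})$ steps in the critical Curie-Weiss model \cite{LLP}. It mixes in $O(N^{3/2}\ln N)$ steps for any positive semidefinite interaction of norm one \cite{CCYZ}. The gap bound in Theorem 2 is a counterpart of this result, with semidefiniteness replaced by a bound on $r$. The Swendsen-Wang cluster algorithm still needs $\Theta(N^{1/4})$ sweeps in the critical Curie-Weiss model \cite{LNNP}. Miao \cite{Miao} recently bypassed the slowdown of both dynamics with a different, near-linear-time sampler for zero-field ferromagnets at the tree uniqueness threshold. Theorems 1 and 2 allow frustration and arbitrary fields, and use only single flips.

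In summary, we have shown that the removal of critical slowdown by irreversibility does not depend on the symmetry of the Curie-Weiss model. One explicit deformation of Glauber dynamics satisfies the bound (\ref{main}) for every Ising model. It relaxes in a bounded number of sweeps up to and including the mean-field critical window whenever the coordination number is at least of order $\sqrt N$. On dense critical models it is optimal among single-flip algorithms. What limits our bound on sparse graphs is the fluctuation of the local fields, measured by $r$. A natural next question is whether momenta attached to nonlinear collective variables can suppress its effect.

\end{document}
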